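\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf x}
\newcommand{\leja}{\mathcal L_\tau(K)}
\newcommand{\br}[1]{\langle #1\rangle}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]

\title{Lebesgue constants of Leja sequences on finite unions of intervals:
a short proof by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pouchol recently showed that the Lebesgue constants of Leja sequences on a finite
union of intervals are $O(n^{1+\gamma^\star})$, where $\gamma^\star\approx0.6304$,
and gave corresponding bounds for $\tau$-Leja sequences. We give a short proof of
this theorem for all $\tau\in(0,1]$. The main step is an inequality for the values
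of a fundamental polynomial at two points, one on each side of its node, which is
preserved when a Leja point is added. It replaces the optimisation over random
switching strategies. Bernstein's inequality then replaces the Green function and
the packing argument. The proof also lowers the exponent for $\tau<1$, from about
$\gamma^\star+8.14\ln(\tau^{-1})$ to $\gamma^\star+5\ln(\tau^{-1})$.
\end{abstract}

\section{Introduction}

Let $K$ be an infinite compact subset of $\R$. A Leja sequence on $K$ is built
greedily: each new point maximises the product of the distances to the points
already chosen. When $K$ is a finite union of intervals, the best known upper bound
for the associated Lebesgue constants is \cite[Theorem~1.2]{P}. The aim of this note
is to prove that theorem by a shorter and more elementary argument.

\paragraph{Definitions.}
Write $\|\cdot\|_K$ for the supremum norm on $K$ and $d_K$ for the diameter of $K$.
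Given a sequence $\bx=(x_n)_{n\ge0}$ in $K$, put $\omega_0:=1$ and
$\omega_n(x):=\prod_{j<n}(x-x_j)$. For $\tau\in(0,1]$, the set $\leja$ of
\emph{$\tau$-Leja sequences} consists of those $\bx$ for which
\begin{equation}\label{leja}
\forall n\ge1,\qquad |\omega_n(x_n)|\ge\tau\,\|\omega_n\|_K .
\end{equation}
Leja sequences correspond to $\tau=1$. Since $K$ is infinite, \eqref{leja} forces
the points to be distinct. The fundamental polynomials and the Lebesgue constants are
\[
\ell_{k,n}^\bx(x):=\prod_{j<n,\ j\ne k}\frac{x-x_j}{x_k-x_j}\quad(0\le k<n),
\qquad
\Lambda_n^\bx:=\sup_{x\in K}\sum_{k=0}^{n-1}|\ell_{k,n}^\bx(x)|.
\]

\paragraph{State of the art.}
These sequences go back to Leja~\cite{Leja}. Subexponential growth of
$\Lambda_n^\bx$ is due to Taylor and Totik~\cite{TT} for a large class of sets, and
to Totik~\cite{T} for all nonpolar compact sets. For finite unions of intervals and
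$\tau=1$, Andrievskii and Nazarov~\cite{AN} obtained $O(n^{13/4})$, and
Pouchol~\cite{P} lowered the exponent to $1+\gamma^\star\approx1.6304$.

Both \cite{AN} and \cite{P} go through a Key Lemma. It bounds a minimum over all the
ways of applying \eqref{leja} repeatedly, called switching strategies, by averaging
over a family of them. In \cite{P} the average is realised by a coupled sequence of
random variables. The resulting bounds are summed over $k$ using level sets of the
Green function of $K$ and a comparison with an integral. The paper \cite{P} also
contains a lower bound for $\Lambda_n^\bx$, which is independent of the upper bound
and is not discussed here.

\subsection{Main results}

For $0<q<p<1$, set
\[
h(q):=-q\ln q-(1-q)\ln(1-q),\qquad N(p,q):=h(q)+(1-p)\ln\frac{p-q}{p}.
\]
The two constants of \cite{P} are
\begin{equation}\label{gamma}
\gamma^\star:=\sup_{0<q<p<1}\frac{N(p,q)}{\ln\frac{1-q}{1-p}},
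\qquad
\gamma_\tau:=\gamma^\star+2\lambda^{-1}\ln(\tau^{-1}),
\end{equation}
where $\lambda>0$ solves $e^{e^\lambda}(e^\lambda-1)=1$. The value
$\gamma^\star\approx0.6304$ is computed numerically in \cite{P}. Our proofs use only
the definition \eqref{gamma} and the fact that $0<\gamma^\star<\infty$, which is
checked in the Appendix. We work with
\[
\sigma:=5\ln(\tau^{-1}),\qquad \kappa_\tau:=\gamma^\star+\sigma .
\]
Since $\lambda\le e^\lambda-1=e^{-e^\lambda}<e^{-1}<2/5$, we have
$\kappa_\tau\le\gamma_\tau$, with strict inequality for $\tau<1$.

\begin{thrm}\label{main}
Let $K$ be a finite union of nondegenerate compact intervals, let $\tau\in(0,1]$ and
let $\alpha\ge\kappa_\tau$. Then, uniformly over $\bx\in\leja$,
\[
\Lambda_n^\bx=O\Big(n^{2\alpha}\sum_{m=1}^n m^{-\alpha}\Big)=
\begin{cases}
O(n^{1+\alpha})&\text{if }\alpha<1,\\
O(n^2\ln n)&\text{if }\alpha=1,\\
O(n^{2\alpha})&\text{if }\alpha>1.
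\end{cases}
\]
\end{thrm}

The choice $\alpha=\gamma_\tau$ gives exactly \cite[Theorem~1.2]{P}. The choice
$\alpha=\kappa_\tau$ is stronger when $\tau<1$. For instance, the bound is
subquadratic for $\tau$ above approximately $0.929$, compared with $0.956$
in~\cite{P}. That the dependence on $\tau$ can be improved was anticipated in
\cite[Remark~3.1]{P}.

The theorem follows from two lemmas. The first bounds a single fundamental polynomial.

\begin{lmm}\label{fundamental}
Let $K\subset\R$ be an infinite compact set, $\bx\in\leja$ and $0\le k<n$. If
$0<\Delta\le d_K$ and $|x_j-x_k|\ge\Delta$ for all $k<j<n$, then
\[
\|\ell_{k,n}^\bx\|_K\le 2^{1+\sigma}\tau^{-2}\Big(\frac{d_K}{\Delta}\Big)^{\kappa_\tau}.
\]
\end{lmm}

The second says that the $m$-th node from an endpoint is at distance at least a
constant times $m/n^2$ from the other nodes.

\begin{lmm}\label{separation}
Let $K$ be a union of $r$ disjoint nondegenerate compact intervals and let
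$\tau\in(0,1]$. There is a constant $c=c(K,\tau)\in(0,d_K]$ with the following
property. For all $\bx\in\leja$ and $n\ge1$, there are integers
$m_0,\dots,m_{n-1}\in\{1,\dots,n\}$, no value occurring more than $2r$ times, such that
\[
|x_j-x_k|\ge c\,m_k\,n^{-2}\qquad(0\le j,k<n,\ j\ne k).
\]
\end{lmm}

\paragraph{Strategy of proof.}
We fix $k$ and follow $\ell_{k,j}^\bx$ as $j$ increases. For $\tau=1$ and
$\Delta=1$, the invariant has a simple geometric form:
\begin{quote}
\emph{a chord of the graph of $\ln|\ell_{k,j}^\bx|$ that joins two points of $K$ on
either side of $x_k$, a distance $L$ apart, has height at most
$\gamma^\star\max(0,\ln L)$ above $x_k$.}
\end{quote}
A new node outside the chord's span can only lower this height, by concavity. For a
new node inside, the Leja property compares the chord with the shorter one that ends
at that node. The invariant holds for all chords at once, so no strategy has to be
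constructed and no switches have to be counted. This is done in
Section~\ref{sec:induction}. In Section~\ref{sec:separation} we deduce
Lemma~\ref{separation} from Bernstein's inequality, the only result we quote, and
conclude.

Several ingredients come from earlier work. The barycentric weights, the distinction
between near and far nodes, and the elementary inequalities behind Case~1 of
Lemma~\ref{twopoint} and the factor $2$ in Lemma~\ref{fundamental} are from
\cite{AN}; our induction may be viewed as a dual form of the averaging argument
there. The factor $(a+b)^{\gamma^\star}$ below corresponds to the potential chosen in
\cite{P}, and the idea of summing local spacings over $k$ is also from \cite{P}.
Separating Leja points by a derivative bound is standard, see for example
\cite[Lemma~1]{AN}. What we add is the two-point invariant, the harmonic mean that
absorbs the dependence on $\tau$, and the summation by rank.

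\section{An inductive bound for the fundamental polynomials}\label{sec:induction}

This section proves Lemma~\ref{fundamental}. Affine changes of variable preserve
\eqref{leja} and the values of the fundamental polynomials. We may therefore assume
that $x_k=0$ and $\Delta=1$, so that $d_K\ge1$. Write $f_j:=\ell_{k,j}^\bx$ for
$k<j\le n$.

Since $f_{k+1}=\omega_k/\omega_k(x_k)$, we have
\begin{equation}\label{start}
\|f_{k+1}\|_K\le\tau^{-1}.
\end{equation}
For $k<j<n$, the point $t:=x_j$ satisfies $|t|\ge1$, and
\begin{equation}\label{step}
f_{j+1}(x)=\Big(1-\frac xt\Big)f_j(x),
\qquad
|f_j(x)|\le\frac{|t|}{\tau|x|}\,|f_j(t)|\quad(x\in K\setminus\{0\}).
\end{equation}
The inequality is \eqref{leja}, because $xf_j(x)$ is a constant multiple of
$\omega_j(x)$.

\subsection{The two-point inequality}

Put $\br{x}:=\max(1,|x|)$. For $a,b>0$ such that $-a,b\in K$, define
\[
G_j(a,b):=|f_j(-a)|^{\frac b{a+b}}\,|f_j(b)|^{\frac a{a+b}},
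\qquad
H(a,b):=\frac{2}{\br a^{-1}+\br b^{-1}} .
\]
Note that $1\le H(a,b)\le2\br a$. The factor $H^\sigma$ below equals $1$ when $\tau=1$.

\begin{lmm}\label{twopoint}
For $k<j\le n$ and all $a,b>0$ such that $-a,b\in K$,
\[
G_j(a,b)\le\tau^{-1}\,\br{a+b}^{\gamma^\star}H(a,b)^\sigma .
\]
\end{lmm}

\begin{proof}
We use induction on $j$. The case $j=k+1$ follows from \eqref{start}. Assume the
bound for some $j<n$ and all pairs, and let $t:=x_j$. The statement is invariant
under the reflection $x\mapsto-x$, which exchanges $a$ and $b$, so we may assume
$t\ge1$. Set $p:=b/(a+b)$. By \eqref{step},
\begin{equation}\label{update}
G_{j+1}(a,b)=\Big(1+\frac at\Big)^{p}\,\Big|1-\frac bt\Big|^{1-p}\,G_j(a,b).
\end{equation}

\medskip\noindent\textit{Case 1: $b\le 5t/4$.}
We have $|1-s|\le e^{-s}$ for all $s\le5/4$. This is standard for $s\le1$, and for
$1<s\le5/4$ we have $(s-1)e^s\le e^{5/4}/4<1$. Since $pa=(1-p)b$, it follows that
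\[
G_{j+1}(a,b)\le e^{(pa-(1-p)b)/t}\,G_j(a,b)=G_j(a,b),
\]
and the induction hypothesis applies.

\medskip\noindent\textit{Case 2: $b>5t/4$.}
Set $q:=t/(a+t)$, so that $0<q<p<1$. Write
\[
G_j(a,b)=|f_j(-a)|^{q}\cdot|f_j(-a)|^{p-q}\cdot|f_j(b)|^{1-p}
\]
and apply the inequality in \eqref{step} to the last two factors. Then
\eqref{update} gives
\begin{equation}\label{exchange}
G_{j+1}(a,b)\le\tau^{-(1-q)}\,
\Big(1+\frac at\Big)^{p}\Big(\frac ta\Big)^{p-q}\Big(1-\frac tb\Big)^{1-p}\,G_j(a,t).
\end{equation}
The three fractions in parentheses can be expressed through $p$ and $q$:
\[
1+\frac at=\frac1q,\qquad\frac ta=\frac q{1-q},\qquad1-\frac tb=\frac{p-q}{p(1-q)}.
\]
By \eqref{gamma}, the product of their powers in \eqref{exchange} is therefore
\begin{equation}\label{cost}
q^{-q}(1-q)^{-(1-q)}\Big(\frac{p-q}p\Big)^{1-p}=e^{N(p,q)}
\le\Big(\frac{1-q}{1-p}\Big)^{\gamma^\star}
=\Big(\frac{a+b}{a+t}\Big)^{\gamma^\star}.
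\end{equation}
Next, since $1\le t<4b/5$ and $\br a\ge a$,
\[
\frac{H(a,t)}{H(a,b)}=1-\Big(1-\frac tb\Big)\frac{\br a}{\br a+t}
\le1-\frac{1-q}5\le e^{-(1-q)/5}.
\]
Raising this to the power $\sigma=5\ln(\tau^{-1})$ gives
\begin{equation}\label{taucost}
\tau^{-(1-q)}H(a,t)^\sigma\le H(a,b)^\sigma .
\end{equation}
As $t\in K$ and $a+t\ge1$, the induction hypothesis gives
$G_j(a,t)\le\tau^{-1}(a+t)^{\gamma^\star}H(a,t)^\sigma$. Inserting this in
\eqref{exchange} and using \eqref{cost} and \eqref{taucost}, we obtain the bound for
$G_{j+1}(a,b)$.
\end{proof}

\subsection{From two points to one}

\begin{proof}[Proof of Lemma~\ref{fundamental}]
Let $A:=2^{1+\sigma}\tau^{-2}d_K^{\gamma^\star}$. Since $\br x\le d_K$ on $K$, it is
enough to show that
\[
|f_j(x)|\le A\br x^\sigma\qquad(x\in K,\ k<j\le n).
\]
This holds for $j=k+1$ by \eqref{start}. Assume it for some $j<n$. As before, we may
suppose that $t:=x_j\ge1$. Let $x\in K$.
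\begin{itemize}
\item If $0\le x\le2t$, then $|f_{j+1}(x)|\le|f_j(x)|\le A\br x^\sigma$.
\item If $x>2t$, then \eqref{step} and $\tau^{-1}\le2^\sigma$ give
\[
|f_{j+1}(x)|\le\frac xt\,|f_j(x)|\le\tau^{-1}|f_j(t)|\le A(2t)^\sigma\le A\br x^\sigma .
\]
\item If $x=-a<0$, set $q:=t/(a+t)$, so that
$|f_{j+1}(x)|=q^{-1}|f_j(-a)|^q|f_j(-a)|^{1-q}$. Applying \eqref{step} to the last
factor, we get
\[
|f_{j+1}(x)|\le q^{-1}\Big(\frac{q}{\tau(1-q)}\Big)^{1-q}G_j(a,t)
=\tau^{-(1-q)}e^{h(q)}\,G_j(a,t)\le2\tau^{-1}G_j(a,t),
\]
because $h\le\ln2$. By Lemma~\ref{twopoint}, with $1\le a+t\le d_K$ and
$H(a,t)\le2\br a$, the right-hand side is at most $A\br x^\sigma$.\qedhere
\end{itemize}
\end{proof}

\section{Local separation}\label{sec:separation}

Bernstein's inequality \cite[Chapter~4, \S1]{DL} states that
$\sup_\R|T'|\le n\sup_\R|T|$ for every trigonometric polynomial $T$ of degree at
most $n$.

\begin{proof}[Proof of Lemma~\ref{separation}]
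We call $x_0,\dots,x_{n-1}$ the nodes. Cut each component of $K$ into two halves,
assigning the midpoint to the right half. In each of the $2r$ halves, number the
nodes $1,2,\dots$ starting from the endpoint of the component. Let $m_k$ be the
number given to $x_k$. Then $1\le m_k\le n$, and no value occurs more than $2r$ times.

Fix $k$, and let $I=[z-\rho,z+\rho]$ be the component containing $x_k$. Write the
nodes in $I$ as $x_j=z+\rho\cos\theta_j$ with $\theta_j\in[0,\pi]$. If $x_i,x_j\in I$
and $i<j<n$, then $T(\theta):=\omega_j(z+\rho\cos\theta)$ vanishes at $\theta_i$. By
\eqref{leja} and Bernstein's inequality,
\[
\tau\|\omega_j\|_K\le|T(\theta_j)-T(\theta_i)|\le n\,\|\omega_j\|_K\,|\theta_j-\theta_i| .
\]
Hence any two of these angles differ by at least $\delta:=\tau/n$.

By symmetry we may assume that $x_k$ is in the right half of $I$, so that
$(m_k-1)\delta\le\theta_k\le\pi/2$. For any other node $x_j\in I$, we then have
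$\theta_j+\theta_k\ge\max(\theta_k,\delta)\ge m_k\delta/2$. Using $\sin u\ge u/4$ on
$[0,3\pi/4]$, we find
\[
|x_j-x_k|=2\rho\,\sin\frac{\theta_j+\theta_k}2\,\sin\frac{|\theta_j-\theta_k|}2
\ge\frac{\rho}{32}\cdot\frac{m_k\delta}{2}\cdot\delta
=\frac{\rho\tau^2}{64}\,\frac{m_k}{n^2}.
\]
For a node $x_j\notin I$, we have $|x_j-x_k|\ge g\ge g\,m_k/n^2$, where $g$ is the
smallest distance between two components. We take for $c$ the least of the numbers
$\rho\tau^2/64$ over all components and, if $r>1$, of $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $r$ be the number of components of $K$. By Lemma~\ref{separation}, we may apply
Lemma~\ref{fundamental} to each $k<n$ with $\Delta=c\,m_kn^{-2}\le d_K$. Since
$\alpha\ge\kappa_\tau$,
\[
\Lambda_n^\bx
\le2^{1+\sigma}\tau^{-2}\sum_{k=0}^{n-1}\Big(\frac{d_K\,n^2}{c\,m_k}\Big)^{\alpha}
\le2^{2+\sigma}r\,\tau^{-2}\Big(\frac{d_K}c\Big)^{\alpha}\,
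n^{2\alpha}\sum_{m=1}^nm^{-\alpha}.
\]
The last sum is $O(n^{1-\alpha})$, $O(\ln n)$ or $O(1)$ according as $\alpha<1$,
$\alpha=1$ or $\alpha>1$.
\end{proof}

\paragraph{Limitations and perspectives.}
For $\tau=1$ we recover the exponent of \cite{P} but do not improve it. Our induction
uses only \eqref{start} and \eqref{step}, so the alternating geometric configurations
of \cite{AN} and \cite[Remark~1.1]{P}, which limit the Key Lemma, limit it as well.
In Case~1 we discard the gain from every node outside the chord's span. Retaining
that gain would require information on the distribution of the later nodes, and is
one possible route to a smaller exponent.

\appendix

\section{Proof that $0<\gamma^\star\le2$}

As $p\to1$ we have $N(p,q)\to h(q)>0$, so $\gamma^\star>0$. For the upper bound, write
\[
N(p,q)=(1-p)\ln\frac{p-q}{p(1-q)}+q\ln\frac1p+q\ln\frac pq+(p-q)\ln\frac1{1-q}
\]
and apply $\ln y\le y-1$ to each of the four terms:
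\begin{align*}
N(p,q)&\le-\frac{q(1-p)^2}{p(1-q)}+\frac{q(1-p)}p+(p-q)+\frac{q(p-q)}{1-q}\\
&=\frac{p-q}{1-q}\Big(1+\frac{q(1-p)}{p}\Big)
\le2\Big(1-\frac{1-p}{1-q}\Big)\le2\ln\frac{1-q}{1-p}.
\end{align*}
Hence $\gamma^\star\le2$. \qed

\end{document}
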